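\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\N}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\mathbf e}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tM}{\widetilde M}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{The Extreme Eigenvalues of Random Bipartite Biregular Graphs of All Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60B20, 05C80; Secondary 05C50}
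\keywords{random bipartite biregular graph, spectral gap, switching, exchangeable pair}

\begin{abstract}
We locate both edges of the nontrivial spectrum of a uniform random $(d_1,d_2)$-biregular bipartite graph with parts of sizes $n\le m$. For all $2\le d_2\le n/2$, and with no restriction on $m$ or $d_1$, the second eigenvalue is
$(1+o(1))\sqrt{1-d_2/n}\,(\sqrt{d_1-1}+\sqrt{d_2-1})$
with high probability. More precisely, we determine the squares of the second largest and the smallest singular values of the biadjacency matrix up to an error $o(\sqrt{d_1d_2})$. By complementation this covers all degrees. It proves a conjecture of Zhu on the second singular value of random regular digraphs and answers a question of Guruswami, Manohar and Mosheiff. The proof shows that a random switching pushes any outlying eigenvalue back towards the bulk, and then applies an inequality for exchangeable pairs of matrices.
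\end{abstract}

\maketitle

\section{Introduction}

The expansion of a $d$-regular graph on $n$ vertices is controlled by the largest absolute value $\lambda$ of its nontrivial adjacency eigenvalues; see \cite{HLW}. For fixed $d$, the Alon--Boppana bound \cite{Alon,Nilli} gives $\lambda\ge 2\sqrt{d-1}-o(1)$, and Friedman \cite{Friedman} proved that a uniform random regular graph attains it. Other proofs were found in \cite{Bordenave,CGTV}, and the fluctuations of $\lambda$ were identified in \cite{HMY}.

When $d$ grows with $n$, the order of magnitude $\lambda=O(\sqrt d)$ was established in \cite{BFSU,CGJ,TY}. The sharp asymptotics $\lambda=(2+o(1))\sqrt{d(1-d/n)}$, conjectured by Vu \cite{Vu}, needed different methods and were obtained in \cite{BHKY,Sarid,He}, each of which treats a range of degrees.

\subsection{Random bipartite biregular graphs}
Let $G$ be uniformly distributed over the simple bipartite graphs with parts $V_1=[n]$ and $V_2=[m]$ in which all vertices of $V_i$ have degree $d_i$. We call $G$ a uniform random \emph{$(n,m,d_1,d_2)$-bipartite biregular graph}. We always assume $nd_1=md_2$ and $d_1\ge d_2$, so that $n\le m$. Let $X\in\{0,1\}^{n\times m}$ be the biadjacency matrix of $G$ and let
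\[
A=\begin{bmatrix}0&X\\X^\top&0\end{bmatrix}.
\]
The $n$ largest eigenvalues $\sqrt{d_1d_2}=\lambda_1(A)\ge\dots\ge\lambda_n(A)$ are the singular values of $X$. The rest of the spectrum consists of their negatives and $m-n$ zeros. Passing to the bipartite complement preserves $\lambda_2(A),\dots,\lambda_n(A)$, and these numbers are deterministic when $d_2\le1$. So nothing is lost by assuming $2\le d_2\le n/2$.

For fixed degrees, $\lambda_2(A)\ge\sqrt{d_1-1}+\sqrt{d_2-1}-o(1)$ for every such graph \cite{FengLi,LiSole}. Brito, Dumitriu and Harris \cite{BDH} proved the matching upper bound for the random graph, together with $\lambda_n(A)\ge\sqrt{d_1-1}-\sqrt{d_2-1}-o(1)$. For growing degrees, the global distribution of the eigenvalues was studied in \cite{DJ,DZ}, but to our knowledge the upper bounds on $\lambda_2(A)$ were only known up to a constant factor. Tikhomirov and Youssef \cite{TY} proved $\lambda_2(A)=O(\sqrt{d_1})$ when $m=n$ and $n^{c}\le d_1\le n/2$. Zhu \cite{Zhu} proved the same bound for all $m$ when $d_2\le\frac12n^{2/3}$. He also showed that $\lambda_i^2(A)=d_1+O(\sqrt{d_1})$ for $2\le i\le n$ when $d_2$ is fixed and $d_1=O(n^2)$. Guruswami, Manohar and Mosheiff \cite{GMM} obtained sharp bounds at both edges for growing degrees when the entries of $X$ are given independent random signs, and they left the unsigned case open.

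Our first result gives the sharp constant in the whole range. Throughout, $n\to\infty$, and all error terms are uniform in $m,d_1,d_2$.

\begin{theorem}\label{thm:main1}
Let $A$ be the adjacency matrix of a uniform random $(n,m,d_1,d_2)$-bipartite biregular graph, where $d_1\ge d_2$ and $2\le d_2\le n/2$. With probability at least $1-n^{-1+o(1)}$,
\begin{equation}\label{eq:main1}
\lambda_2(A)=\Big(1+O\big((\log n)^{-1/2}\big)\Big)\sqrt{1-\frac{d_2}{n}}\,\Big(\sqrt{d_1-1}+\sqrt{d_2-1}\Big).
\end{equation}
Moreover, for every $K>0$ there is a constant $C_K$ such that $\P(\lambda_2(A)\le C_K\sqrt{d_1})\ge1-m^{-K}$.
\end{theorem}

The last assertion is \cite[Theorem 1.1]{Zhu} without the hypothesis $d_2\le\frac12 n^{2/3}$. For $m=n$, the matrix $X$ is the adjacency matrix of a uniform random regular digraph with loops allowed, and \eqref{eq:main1} reads as follows.

\begin{corollary}\label{cor:digraph}
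For $2\le d\le n/2$, with probability at least $1-n^{-1+o(1)}$, the second singular value of a uniform random $d$-regular digraph on $n$ vertices is $(2+o(1))\sqrt{(d-1)(1-d/n)}$.
\end{corollary}

In particular, the upper bound $(2+o(1))\sqrt{d-1}$ for $1\ll d\le n/2$, conjectured in \cite{Zhu}, is true.

When $d_1\gg d_2$, the nontrivial singular values lie in a window much shorter than $\sqrt{d_1}$, which \eqref{eq:main1} need not resolve. Our second result finds both ends of this window. Put $p=d_2/n$, $q=1-p$, and
\begin{equation}\label{eq:param}
\mu=\frac{d_1(n-d_2)}{n-1},\qquad \sigma=q\sqrt{(d_1-1)(d_2-1)},\qquad \rho=\frac{d_2-2}{\sqrt{(d_1-1)(d_2-1)}}\in[0,1),
\end{equation}
\[
E_\pm=\mu+(\rho\pm2)\sigma=q\Big[\big(\sqrt{d_1-1}\pm\sqrt{d_2-1}\big)^2+\frac{d_1}{n-1}\Big].
\]

\begin{theorem}\label{thm:main2}
Fix an integer $K\ge1$. Under the assumptions of Theorem \ref{thm:main1}, with probability at least $1-n^{-K+o(1)}$,
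\[
\frac{\lambda_2^2(A)-E_+}{\sigma},\ \ \frac{E_--\lambda_n^2(A)}{\sigma}\ \in\ \Big[-\frac{3}{\sqrt{\log n}},\ \frac3{\sqrt{\log n}}+\frac{K-1}{\sqrt{d_1-1}}\Big].
\]
\end{theorem}

Taking $K=1$ identifies both edges for all degrees. If $d_1\to\infty$, the same asymptotics hold with any fixed polynomial failure probability. For bounded $m/n$ and $d_2=o(n)$, the nontrivial singular values lie between $\sqrt{d_1-1}\pm(1+o(1))\sqrt{d_2-1}$, which is the statement asked for in \cite{GMM}. In the dense case the factor $q$ is needed. Note also that the average of $\lambda_2^2(A),\dots,\lambda_n^2(A)$ is exactly $\mu=d_1-d_1(d_2-1)/(n-1)$. Hence the condition $d_1=O(n^2)$ in \cite{Zhu} is necessary for concentration around $d_1$, and it disappears once we center at $\mu$.

We do not expect the error $(\log n)^{-1/2}$ to be optimal. Our results say nothing about the fluctuations at the edges, or about the probability that $G$ is exactly Ramanujan.

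The proof rests on one computation. Rescale $XX^\top$ so that the predicted edges are $\pm2$, and apply a random switching. An eigenvalue $\lambda>2$ then has drift at most about $-\sqrt{\lambda^2-4}$, for bounded and unbounded degrees alike. Switchings preserve the uniform distribution, so such eigenvalues must be rare. Lemma \ref{lem:pair} makes this precise. To apply it, we only need to understand polynomials in $XX^\top$ of degree about $(\log n)^{1/3}$. We do this by resampling two rows when $d_1$ is large, and by comparison with a tree when $d_1$ is small.

Several ingredients come from earlier work. Exchangeable pairs were used for concentration by Chatterjee \cite{Chatterjee} and for matrices in \cite{MJCFT}; see also \cite{Tropp}. They were combined with switchings in \cite{Johnson}. The analogy between switching dynamics and Dyson Brownian motion is from \cite{BHKYbulk}, and switchings yield loop equations in \cite{BHKY,He}. Resampling two rows by independent signs follows Cook \cite{Cook}. The exclusion of small subgraphs with many cycles goes back to \cite{Friedman,Bordenave}, and the use of Chebyshev polynomials to delocalize eigenvectors to \cite{BL}.

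In the proofs $n$ is large. The positive constants $c,C$ and all implied constants depend at most on $K$. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm and $\preceq$ for the semidefinite order. For real $|z|>2$, the root $\sqrt{z^2-4}$ is taken with the sign of $z$.

\section{Exchangeable pairs}\label{sec:pairs}

In this section $X$ is a uniform element of an arbitrary finite set, and $M=M(X)$ is a symmetric operator on a fixed Euclidean space of dimension at most $n$. We are given weights $w(X,X')=w(X',X)\ge0$, and we write $M'=M(X')$ and $\Delta=M'-M$. For a parameter $\theta>0$, let
\[
h_\lambda(x)=\min\Big\{\theta,\frac1{\lambda-x}\Big\}\quad\text{for }x<\lambda,\qquad h_\lambda(x)=0\quad\text{for }x\ge\lambda .
\]

\begin{definition}[drift]
The \emph{drift} of a unit eigenvector $\psi$ of $M$ with eigenvalue $\lambda$ is
\[
D(\psi)=\sum_{X'}w(X,X')\Big(\ip{\psi}{\Delta\psi}+\ip{\Delta\psi}{h_\lambda(M')\Delta\psi}\Big).
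\]
\end{definition}

This resembles the second order perturbation formula for an eigenvalue. However, the next lemma does not require $\Delta$ to be small.

\begin{lemma}\label{lem:pair}
Let $g:\R\to(0,\infty)$ satisfy $g(x)\ge e^{-\theta(y-x)}g(y)$ for all $x\le y$. If $(\psi_i)$ is an orthonormal eigenbasis of $M$ with eigenvalues $(\lambda_i)$, then $\E\sum_ig(\lambda_i)D(\psi_i)\ge0$.
\end{lemma}
\begin{proof}
Let $(\psi_j',\lambda_j')$ be the eigenpairs of $M'$. Since $\ip{\psi_j'}{\Delta\psi_i}=(\lambda_j'-\lambda_i)\ip{\psi_j'}{\psi_i}$, we have
\[
\sum_ig(\lambda_i)D(\psi_i)=\sum_{X'}w(X,X')\sum_{i,j}\ip{\psi_i}{\psi_j'}^2F(\lambda_i,\lambda_j'),
\]
where $F(y,x)=g(y)\big(x-y+(x-y)^2h_y(x)\big)$. After summing over $X$, the symmetry of $w$ allows us to replace $F$ by its symmetrization. For $t=y-x\ge0$,
\[
F(y,x)+F(x,y)=t\big(g(x)-g(y)(1-\theta t)_+\big)\ge0,
\]
because $(1-\theta t)_+\le e^{-\theta t}$.
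\end{proof}

From now on, except in the proof of Lemma \ref{lem:apriori}, we fix
\begin{equation}\label{eq:eps}
\epsilon=(\log n)^{-1/2},\qquad\theta=\log^2n,\qquad L=\lceil(\log n)^{1/3}\rceil .
\end{equation}

\begin{corollary}\label{cor:pair}
Let $\kappa\ge2$. Suppose that on an event $\mathcal E$, every unit eigenvector with eigenvalue $\lambda\ge\kappa+\epsilon$ satisfies
\begin{equation}\label{eq:drift}
D(\psi)\le-\sqrt{\lambda^2-4}+C\epsilon\lambda .
\end{equation}
Suppose also that a random variable $Y\ge0$ satisfies $D(\psi)\le Y$ for all unit eigenvectors. Then
\[
\P\big(\mathcal E\cap\{\lambda_{\max}(M)\ge\kappa+2\epsilon\}\big)\le n^2\,\E\Big[Y\big(e^{-(\log n)^{3/2}}+\one_{\mathcal E^c}\big)\Big].
\]
\end{corollary}
\begin{proof}
For $\lambda\ge2+\epsilon$ we have $\sqrt{\lambda^2-4}\ge\frac23\sqrt\epsilon\lambda$, so \eqref{eq:drift} gives $D(\psi)\le-\sqrt\epsilon$. Apply Lemma \ref{lem:pair} with $g(x)=\exp(-\theta(\kappa+2\epsilon-x)_+)$. Off $\mathcal E$, the sum is at most $nY$. On $\mathcal E$, the eigenvalues below $\kappa+\epsilon$ contribute at most $nYe^{-\theta\epsilon}$. The others contribute at most $0$, and at most $-\sqrt\epsilon$ if $\lambda_{\max}(M)\ge\kappa+2\epsilon$. Finally, $\epsilon^{-1/2}\le n$.
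\end{proof}

To estimate the drift, we replace $h_\lambda$ by a polynomial. Let $\mathcal P$ be the set of real polynomials $f$ of degree at most $2L+1$ with $|f(z)|\le7^L$ for all complex $|z|\le2$. The Chebyshev polynomial $T_L$ satisfies $|T_L|\le1$ on $[-1,1]$, $|T_L(z)|\le(|z|+\sqrt{|z|^2+1})^L$ on $\mathbb C$, and $T_L(1+t)\ge\frac12(1+\sqrt{2t})^L$ for $t\ge0$. Since $L\sqrt\epsilon\ge(\log n)^{1/12}$, for each fixed $c>0$,
\begin{equation}\label{eq:cheb}
T_L(1+c\epsilon)\text{ grows faster than every power of }\log n .
\end{equation}

\begin{lemma}\label{lem:majorant}
For every $\lambda\ge2+\epsilon$ there is $f_\lambda\in\mathcal P$ of degree $2L$ such that $f_\lambda\ge h_\lambda$ on $\R$ and $|f_\lambda(x)-(\lambda-x)^{-1}|\le\epsilon$ on $[-2,2]$.
\end{lemma}
\begin{proof}
Let $P(x)=T_L(x/2)^2/T_L(\lambda/2)^2$ and
\[
f_\lambda(x)=\frac{1-P(x)}{\lambda-x}+\theta P(x)=\frac1{\lambda-x}+P(x)\Big(\theta-\frac1{\lambda-x}\Big).
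\]
This is a polynomial because $P(\lambda)=1$. If $x>\lambda$, then $P(x)\ge1$ and $f_\lambda(x)\ge0$. If $-\lambda\le x<\lambda$, then $0\le P(x)\le1$, so $f_\lambda(x)$ is a convex combination of $(\lambda-x)^{-1}$ and $\theta$. If $x<-\lambda$, the second expression gives $f_\lambda(x)\ge(\lambda-x)^{-1}$. Thus $f_\lambda\ge h_\lambda$.

On $[-2,2]$ the approximation error is at most $(\theta+\epsilon^{-1})T_L(\lambda/2)^{-2}\le\epsilon$, by \eqref{eq:cheb}. For complex $|z|\le2$ we have $|P(z)|\le6^L$ and $|\lambda-z|\ge\epsilon$, so $|f_\lambda(z)|\le7^L$.
\end{proof}

The same class of polynomials will show that the edges are attained.

\begin{lemma}\label{lem:attained}
Let $\nu$ be a probability measure on $[-2,2]$ with density at least $c\sqrt{4-x^2}$. Suppose the normalized trace of $f(M)$ is within $1$ of $\int f\,d\nu$ for all $f\in\mathcal P$. Then $\lambda_{\max}(M)\ge2-\epsilon$ and $\lambda_{\max}(-M)\ge2-\epsilon$.
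\end{lemma}
\begin{proof}
The polynomial $f(x)=(x-2+\epsilon)\,T_L\big(\frac{2x+\epsilon}{4-\epsilon}\big)^2$ is in $\mathcal P$. It is at least $-4$ on $[-2,2]$ and at least $\frac\epsilon2T_L(1+\epsilon/4)^2$ on $[2-\epsilon/2,2]$. The latter interval has $\nu$-measure at least $c\epsilon^{3/2}$, so $\int f\,d\nu>1$ by \eqref{eq:cheb}. Hence $\tr f(M)>0$. Since $f\le0$ on $(-\infty,2-\epsilon]$, the first claim follows. For the second, use $f(-x)$.
\end{proof}

\section{Switching for bipartite biregular graphs}\label{sec:switching}

We return to the biadjacency matrix $X$. Let $x_v$ be its $v$th column, $\e_u$ the $u$th basis vector of $\R^n$, and $\N(u)$ the neighborhood of $u$. The matrix $W=XX^\top$ preserves $\R^n_0=\one^\perp$, where its eigenvalues are $\lambda_2^2(A),\dots,\lambda_n^2(A)$. On $\R^n_0$ define
\[
H=\frac{W-\mu}{\sigma},\qquad M=H-\rho .
\]
Theorem \ref{thm:main2} says that the extreme eigenvalues of $M$ are close to $\pm2$. When necessary, operators on $\R_0^n$ are extended by zero to $\R^n$. We often use $d_1d_2/16\le\sigma^2\le d_1d_2$ and $d_1/2\le\mu\le d_1$.

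\begin{definition}[valid switchings]
A tuple $(u,u',v,v')$ is a \emph{valid switching} if $X_{uv}=X_{u'v'}=1$ and $X_{uv'}=X_{u'v}=0$. It produces the matrix $X'$ in which the edges $uv,u'v'$ are replaced by $uv',u'v$.
\end{definition}

The switching $(u,u',v',v)$ of $X'$ restores $X$. Writing $W=\sum_vx_vx_v^\top$, we find
\begin{equation}\label{eq:rank2}
W'-W=\alpha\beta^\top+\beta\alpha^\top,\qquad\alpha=\e_u-\e_{u'},\qquad\beta=(x_{v'}-\e_{u'})-(x_v-\e_u).
\end{equation}
Here $\alpha,\beta\in\R^n_0$, $\beta_u=\beta_{u'}=0$ and $|\beta|^2\le2(d_2-1)$.

Fix an ordered pair $u\ne u'$. Let $S=\N(u)\setminus\N(u')$ and $S'=\N(u')\setminus\N(u)$. Both sets have size $s=d_1-W_{uu'}$, and the valid switchings in these two rows correspond to $(v,v')\in S\times S'$. Let $y_v$ be the vector $x_v-p\one$ with its coordinates $u,u'$ set to zero, so that $\beta=y_{v'}-y_v$. Define
\begin{equation}\label{eq:bGL}
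b=\sum_{v\in S}y_v-\sum_{v\in S'}y_{v}=(W-s)\alpha,\qquad
\Gamma=\frac1s\sum_{S\times S'}\beta\beta^\top,\qquad
\Lambda=\sum_{v\in S\cup S'}y_vy_v^\top .
\end{equation}
If $s=0$, all three are zero. We suppress the dependence on $(u,u')$, and $\sum_{u\ne u'}$ always runs over ordered pairs.

\begin{lemma}\label{lem:identities}
The following statements hold for every $X$.
\begin{enumerate}
\item If $s>0$, then $\Gamma\preceq2\Lambda$ and $\Gamma\preceq\Lambda+s^{-1}bb^\top$. The matrix $\Gamma-\Lambda$ has rank at most $2$, and $\tr\Gamma,\tr\Lambda\le2d_1d_2$.
\item On $\R^n_0$ we have $\sum_{u\ne u'}\alpha\alpha^\top=2nI$ and $\sum_{u\ne u'}\alpha b^\top=2(n-1)(W-\mu)$.
\item As quadratic forms on $\R_0^n$,
\[
\frac1{2n\sigma^2}\sum_{u\ne u'}\Lambda=c_0I+c_1H,
\]
with deterministic numbers $c_0=1+O(n^{-1}+d_1^{-1})$ and $c_1=\rho+O(n^{-1})$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The first inequality follows from $\beta\beta^\top\preceq2y_vy_v^\top+2y_{v'}y_{v'}^\top$. With $z=\sum_Sy_v$ and $z'=\sum_{S'}y_v$, we have $\Gamma=\Lambda-s^{-1}(zz'^\top+z'z^\top)$ and $b=z-z'$. This gives the second inequality and the rank bound. The trace bounds follow from $|\beta|^2\le2d_2$ and $|y_v|^2\le d_2$.

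(2) The first identity is immediate. The row sums of $W$ equal $d_1d_2$, so $\sum_{u\ne u'}W_{uu'}\alpha\alpha^\top=2(d_1d_2-W)$. Therefore
\[
\sum_{u\ne u'}\alpha\alpha^\top(W-s)=2nW-2nd_1+2(d_1d_2-W)=2(n-1)(W-\mu).
\]

(3) Let $\psi\in\R_0^n$ be a unit vector and $\phi_v=\ip{x_v}\psi$. Then
\[
\frac12\sum_{u\ne u'}\ip\psi{\Lambda\psi}=\sum_v\sum_{u\in\N(v)}\sum_{u'\notin\N(v)}(\phi_v-q\psi_u+p\psi_{u'})^2 .
\]
Since $\sum_{u\in\N(v)}\psi_u=\phi_v=-\sum_{u'\notin\N(v)}\psi_{u'}$, the term indexed by $v$ equals
\[
\big(nqd_2-2nq^2-2np^2+2pq\big)\phi_v^2+nq^3\sum_{u\in\N(v)}\psi_u^2+np^3\sum_{u'\notin\N(v)}\psi_{u'}^2 .
\]
Summing over $v$ and dividing by $n$ gives $k_1\ip\psi{W\psi}+k_0$, where
\[
k_1=qd_2-2(p^2+q^2)+\frac{2pq}n=q(d_2-2)+O(p),\qquad k_0=qd_1(p^2+q^2)=q^2d_1+O(pd_1).
\]
Take $c_1=k_1/\sigma$ and $c_0=(k_1\mu+k_0)/\sigma^2$, and note that $k_1\mu+k_0=q^2d_1(d_2-1)+O(d_1d_2/n)$.
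\end{proof}

Until the end of Section \ref{sec:large}, each valid switching has weight
\begin{equation}\label{eq:weights}
w=\frac1{4(n-1)s},
\end{equation}
and $w(X,X')$ is the total weight of the switchings leading from $X$ to $X'$. This is symmetric, because a switching in rows $u,u'$ does not change their value of $s$. Put $\Delta=H'-H$. Since $s^{-1}\sum_{S\times S'}\beta=-b$ and $\alpha\perp\beta$, Lemma \ref{lem:identities} gives, for unit vectors $\psi\in\R^n_0$,
\begin{align}
\sum w\,\Delta&=-H,\label{eq:linear}\\
\sum w\,|\Delta\psi|^2&=\frac1{4(n-1)\sigma^2}\sum_{u\ne u'}\Big(2\ip\psi{\Gamma\psi}+\ip\alpha\psi^2\tr\Gamma\Big)\le C_0\big(1+|\ip\psi{H\psi}|\big).\label{eq:variance}
\end{align}
The sums on the left run over all valid switchings, and $C_0$ is an absolute constant. Up to normalization, \eqref{eq:linear} says that we have a matrix Stein pair in the sense of \cite{MJCFT}. A first consequence is a rough tail bound of the kind proved there.

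\begin{lemma}\label{lem:apriori}
For all $t\ge0$, $\P(\|H\|\ge t)\le Cne^{-ct}$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:pair} to $\pm H$ with $\theta=1/(2C_0)$ and $g(x)=e^{\theta x}$. By \eqref{eq:linear}, \eqref{eq:variance} and $h_\lambda\le\theta$, we have $D(\psi)\le-\lambda+(1+|\lambda|)/2$. Hence $e^{\theta\lambda}D(\psi)\le C-e^{\theta\lambda}$ for every real $\lambda$. It follows that $\E\tr e^{\pm\theta H}\le Cn$, and Markov's inequality finishes the proof.
\end{proof}

\section{Concentration for polynomials of $XX^\top$}\label{sec:concentration}

In this section and the next we assume $d_1\ge e^{\sqrt{\log n}}$, and we put
\[
R=\log^2n,\qquad\delta=e^{-\frac13\sqrt{\log n}} .
\]
Then $n^{-1/2}\le\delta^3$, $d_1^{-1}\le\delta^3$, and $R^{CL}=\delta^{-o(1)}$ for every fixed $C$.

Fix $u\ne u'$, and let $\mathcal F$ be the $\sigma$-algebra generated by the other rows of $X$. These determine the sum of rows $u$ and $u'$. Hence $S\cup S'$, the vectors $y_v$ and the matrix $\Lambda$ are $\mathcal F$-measurable.

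\begin{lemma}\label{lem:resample}
Let the vector $\xi$ and the symmetric matrix $B$ be $\mathcal F$-measurable. For $k\ge2$,
\begin{align*}
\E\big[|\ip b\xi|^k\mid\mathcal F\big]^{1/k}&\le\sqrt{2k\ip\xi{\Lambda\xi}},\\
\E\big[|\ip b{Bb}-\tr(B\Gamma)|^k\mid\mathcal F\big]^{1/k}&\le3k\|B\|\sqrt{\|\Lambda\|\tr\Lambda}.
\end{align*}
\end{lemma}
\begin{proof}
Given $\mathcal F$, the set $S$ is a uniformly chosen half of $S\cup S'$. Given $X$, choose a uniform perfect matching $\pi$ between $S$ and $S'$, and regard it as a set of unordered pairs. Conditionally on $\mathcal F$ and $\pi$, the set $S$ selects one element from each pair, uniformly and independently. Thus $b=\sum_{j=1}^s\zeta_j\beta_j$, where the $\zeta_j$ are independent uniform signs and $\beta_j=y_{v'}-y_v$ for the $j$th pair $\{v<v'\}$. The matrix $\Gamma_\pi=\sum_j\beta_j\beta_j^\top$ satisfies $\Gamma_\pi\preceq2\Lambda$ and $\E[\Gamma_\pi\mid X]=\Gamma$.

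Given $\mathcal F$ and $\pi$, the second moment of $\ip b\xi$ is at most $2\ip\xi{\Lambda\xi}$. The second moment of
\[
\ip b{Bb}-\tr(B\Gamma_\pi)=\sum_{i\ne j}\zeta_i\zeta_j\ip{\beta_i}{B\beta_j}
\]
is at most $2\tr(B\Gamma_\pi B\Gamma_\pi)\le8\|B\|^2\|\Lambda\|\tr\Lambda$. Now use Bonami's inequality \cite[Theorem 9.21]{ODonnell}: a polynomial $F$ of degree $j$ in independent uniform signs satisfies $\|F\|_{L^k}\le(k-1)^{j/2}\|F\|_{L^2}$. Jensen's inequality, applied conditionally on $X$, replaces $\Gamma_\pi$ by $\Gamma$.
\end{proof}

\begin{lemma}\label{lem:rough}
With probability at least $1-e^{-cR}$, for all $u\ne u'$,
\begin{equation}\label{eq:rough}
\|H\|\le R,\qquad|s-\mu|\le\delta\sigma,\qquad\|\Lambda\|\le\delta^2R^{-4}\sigma^2 .
\end{equation}
\end{lemma}
\begin{proof}
The first bound is Lemma \ref{lem:apriori}. In every column of $W$, the off-diagonal entries have average $d_1-\mu\le pd_1$. By symmetry, the $L^R$ norm $a$ of $W_{uu''}-(d_1-\mu)$ is the same for all $u\ne u''$. For distinct $u,u',u''$,
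\[
W_{uu''}-W_{u'u''}=\ip b{\e_{u''}},\qquad\Lambda_{u''u''}\le W_{uu''}+W_{u'u''}+2p^2d_1 .
\]
Applying Lemma \ref{lem:resample} and averaging over $u'\neq u''$, we get $a^2\le2R(2a+3pd_1)$. By Markov's inequality and a union bound, with probability at least $1-n^2e^{-R}$,
\[
|s-\mu|=|W_{uu'}-(d_1-\mu)|\le C\big(R+\sqrt{Rpd_1}\big)\quad\text{for all }u\ne u'.
\]
Since $pd_1\le16\sigma^2/n$, this implies the second bound. It also shows that the off-diagonal entries of $W$ are at most $C(pd_1+R)$.

We estimate $\|\Lambda\|$ in two ways. First, $\sum_v(x_v-p\one)(x_v-p\one)^\top$ equals $W$ on $\R^n_0$ and annihilates $\one$. Hence $\|\Lambda\|\le\mu+\sigma R\le2d_1R$. Second, let $\tilde x_v$ be $x_v$ with its coordinates $u,u'$ set to zero. The nonnegative matrix $\sum_{S\cup S'}\tilde x_v\tilde x_v^\top$ vanishes in rows $u,u'$, and its row $u''$ has sum at most $d_2(W_{uu''}+W_{u'u''})$. Therefore
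\[
\|\Lambda\|\le2\Big\|\sum_{S\cup S'}\tilde x_v\tilde x_v^\top\Big\|+4d_1p^2n\le Cd_2(pd_1+R).
\]
Using the first estimate if $d_2\ge\sqrt n$ and the second otherwise gives $\|\Lambda\|/\sigma^2\le CR(n^{-1/2}+d_1^{-1})\le CR\delta^3$.
\end{proof}

Let $\ell(x)=1+\rho^2+\rho x$, and let $\nu$ be the probability measure on $[-2,2]$ with density $\sqrt{4-x^2}/(2\pi\ell(x))$. It is an affine image of the Marchenko--Pastur law with ratio $\rho^2$, or the semicircle law if $\rho=0$. Its Stieltjes transform is given by (see \cite[Chapters 2 and 3]{BS})
\begin{equation}\label{eq:MP}
2\ell(z)\int\frac{d\nu(x)}{z-x}=z+2\rho-\sqrt{z^2-4},\qquad|z|>2 .
\end{equation}
Thus the transform $\mathfrak s$ satisfies $y\mathfrak s-1=\mathfrak s\,(\mathfrak s+\rho(y\mathfrak s-1))$ with $y=z+\rho$. Expanding in $1/y$, we see that the moments $\bar t_j=\int(x+\rho)^jd\nu$ obey
\begin{equation}\label{eq:moments}
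\bar t_0=1,\qquad\bar t_{j+1}=\sum_{i+l=j-1}(\bar t_i+\rho\bar t_{i+1})\,\bar t_l .
\end{equation}
Here and below $i,l\ge0$.

\begin{theorem}\label{thm:local}
There is an event $\mathcal E$ of probability at least $1-e^{-cR}$ on which \eqref{eq:rough} holds and, for all $f\in\mathcal P$ and $u\ne u'$,
\begin{align}
\frac{\tr f(M)}{n-1}&=\int f\,d\nu+O(\sqrt\delta),\label{eq:global}\\
\frac{\ip\alpha{f(M)\alpha}}2&=\int f\,d\nu+O(\sqrt\delta),\qquad
\frac{\tr(f(M)\Gamma)}{2\sigma^2}=\int f\ell\,d\nu+O(\sqrt\delta).\label{eq:local}
\end{align}
\end{theorem}
\begin{proof}
All powers of $H$ in this proof have exponent at most $3L$. Put $\hat\alpha=\alpha/\sqrt2$, $\hat b=b/(\sqrt2\sigma)$, and
\[
t_j=\frac{\tr H^j}{n-1},\qquad a_j=\ip{\hat\alpha}{H^j\hat\alpha},\qquad\gamma_j=\frac{\tr(H^j\Gamma)}{2\sigma^2}.
\]
The last two depend on $(u,u')$. Under \eqref{eq:rough}, all three are $O(R^j)$.

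Let $\Pi$ be the orthogonal projection onto $\R^n_0\cap\alpha^\perp$, and let $H_0=\Pi H\Pi$. The operator $H_0$ is $\mathcal F$-measurable, because $\Pi X$ is. By \eqref{eq:bGL}, $H\hat\alpha=a_1\hat\alpha+\hat b$, where $a_1=(s-\mu)/\sigma$ and $\Pi\hat b=\hat b$. Induction on $j$ gives
\begin{equation}\label{eq:return}
\Pi H^j\hat\alpha=\sum_{i+l=j-1}a_lH_0^i\hat b,\qquad a_{j+1}=a_1a_j+\sum_{i+l=j-1}a_l\ip{\hat b}{H_0^i\hat b}.
\end{equation}
Apply Lemma \ref{lem:resample} with $k=R$ to $\xi=H_0^i\Pi\e_{u''}$ for each $u''\in[n]$, and to $B=H_0^i$. Use Markov's inequality conditionally on $\mathcal F$, take a union bound, and intersect with the event \eqref{eq:rough}. We obtain an event $\mathcal E$ of the required probability on which, for all pairs and all $i\le3L$,
\begin{equation}\label{eq:conc}
\|H_0^i\hat b\|_\infty\le\delta R^i,\qquad\ip{\hat b}{H_0^i\hat b}=\frac{\tr(H_0^i\Gamma)}{2\sigma^2}+O(\delta R^i)=\gamma_i+O(\delta R^i).
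\end{equation}
In the last step we used that $H^i-H_0^i$ has rank at most $2i$ and norm at most $2R^i$, while $\|\Gamma\|\le2\|\Lambda\|$. We work on $\mathcal E$ from now on.

By \eqref{eq:return} and \eqref{eq:conc}, every coordinate of $H^j\alpha-a_j\alpha$ is $O(\delta R^j)$. For distinct $u,u',u''$, apply $H^j$ to the identity $\e_u-\e_{u''}=(\e_u-\e_{u'})+(\e_{u'}-\e_{u''})$ and read off coordinate $u$. This gives $a_j(u,u'')=a_j(u,u')+O(\delta R^j)$. Since $a_j$ is symmetric in the pair, any two of its values differ by $O(\delta R^j)$. Their average is $t_j$ by Lemma \ref{lem:identities}(2). Hence, for every pair,
\begin{equation}\label{eq:at}
a_j=t_j+O(\delta R^j).
\end{equation}
Substituting \eqref{eq:conc} and \eqref{eq:at} in \eqref{eq:return}, and using $|a_1|\le\delta$, we get for every pair
\begin{equation}\label{eq:pairloop}
t_{j+1}=\sum_{i+l=j-1}\gamma_it_l+O(\delta R^{j+1}).
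\end{equation}
By Lemma \ref{lem:identities}(1), replacing $\Gamma$ by $\Lambda$ changes $\gamma_i$ by $O(\delta R^i)$. So by Lemma \ref{lem:identities}(3), the average of $\gamma_i$ over all pairs is $t_i+\rho t_{i+1}+O(\delta R^{i+1})$. Averaging \eqref{eq:pairloop} shows that the $t_j$ satisfy \eqref{eq:moments} up to an error $O(\delta R^{j+1})$.

Put $\eta=\delta R^{3L+1}$. Since $|\bar t_j|\le3^j$, the differences $e_j=|t_j-\bar t_j|$ satisfy
\[
e_0=0,\qquad e_{j+1}\le\eta+C\sum_{l\le j}R^{j-l}e_l .
\]
By induction $e_j\le\eta R^{2j}$. Thus both $t_j$ and $a_j$ equal $\bar t_j+O(\delta R^{CL})$. Subtracting \eqref{eq:moments} from \eqref{eq:pairloop} now gives
\[
\sum_{i+l=j-1}(\gamma_i-\bar t_i-\rho\bar t_{i+1})\,\bar t_l=O(\delta R^{CL}).
\]
As $\bar t_0=1$, the same induction yields, for $i\le2L+1$,
\[
\gamma_i=\bar t_i+\rho\bar t_{i+1}+O(\delta R^{CL})=\int(x+\rho)^i\ell(x)\,d\nu+O(\delta R^{CL}).
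\]
Finally, for $f\in\mathcal P$ the coefficients of $y\mapsto f(y-\rho)$ are at most $7^L$ in absolute value, by Cauchy's estimate. The claims follow by linearity.
\end{proof}

\section{The drift for large degrees}\label{sec:large}

\begin{theorem}\label{thm:large}
If $d_1\ge e^{\sqrt{\log n}}$, then with probability at least $1-e^{-c(\log n)^{3/2}}$, both $\lambda_{\max}(M)$ and $\lambda_{\max}(-M)$ lie in $[2-\epsilon,2+2\epsilon]$.
\end{theorem}
\begin{proof}
Let $\mathcal E$ be the event in Theorem \ref{thm:local}. On $\mathcal E$ the lower bounds follow from \eqref{eq:global} and Lemma \ref{lem:attained}, since $\ell\le4$ on $[-2,2]$.

For the upper bounds, fix $\tau\in\{\pm1\}$. We verify \eqref{eq:drift} on $\mathcal E$ for the operator $\tau M$ and the weights \eqref{eq:weights}. Let $M\psi=z\psi$, where $|\psi|=1$ and $\lambda=\tau z\ge2+\epsilon$. Note that $\lambda\le R+1$. Let $f(x)=f_\lambda(\tau x)$, with $f_\lambda$ from Lemma \ref{lem:majorant}. Then $f\in\mathcal P$ and $f\ge0$. By \eqref{eq:linear},
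\[
D(\psi)\le-\tau(z+\rho)+\sum w\,\ip{\Delta\psi}{f(M')\Delta\psi}.
\]
We have $\|\Delta\|\le8/\sqrt{d_1}\le\delta$, so $\|f(M)\|\le R^{CL}$ and $\|f(M')-f(M)\|\le\delta R^{CL}$. By \eqref{eq:variance}, replacing $M'$ by $M$ costs $O(\delta R^{CL})$. After this replacement, \eqref{eq:rank2} shows that the sum equals
\begin{equation}\label{eq:three}
\frac1{4(n-1)\sigma^2}\sum_{u\ne u'}\Big(\ip\psi{\Gamma\psi}\ip\alpha{f(M)\alpha}+\ip\alpha\psi^2\tr(f(M)\Gamma)+2\ip\alpha\psi\ip\psi{\Gamma f(M)\alpha}\Big).
\end{equation}

By \eqref{eq:bGL} and \eqref{eq:rough}, $s\ge d_1/4$ and $|\ip b\psi|\le2R\sigma|\ip\alpha\psi|$. Lemma \ref{lem:identities} therefore gives
\begin{equation}\label{eq:sums}
\sum_{u\ne u'}\ip\alpha\psi^2=2n,\qquad
\frac1{2n\sigma^2}\sum_{u\ne u'}\ip\psi{\Gamma\psi}\le c_0+c_1(z+\rho)+\frac{16R^2}{d_1}=\ell(z)+O(\delta).
\end{equation}
Also, $|\ip\psi{\Gamma f(M)\alpha}|\le\sqrt{2\|\Gamma\|\ip\psi{\Gamma\psi}}\,\|f(M)\|$. By the Cauchy--Schwarz inequality, \eqref{eq:rough} and \eqref{eq:sums}, the third term of \eqref{eq:three} contributes $O(\delta R^{CL})$. For the first two terms we use \eqref{eq:local}, \eqref{eq:sums} and $f\ge0$. The result is
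\begin{align*}
D(\psi)&\le-\tau(z+\rho)+\int f(x)\big(\ell(z)+\ell(x)\big)\,d\nu(x)+O(\delta^{1/3})\\
&=\tau\Big(-z-\rho+\int\frac{\ell(z)+\ell(x)}{z-x}\,d\nu(x)\Big)+O(\epsilon\lambda),
\end{align*}
where the second line uses Lemma \ref{lem:majorant}. Since $\ell(x)=\ell(z)-\rho(z-x)$, formula \eqref{eq:MP} shows that the expression in parentheses is $-\sqrt{z^2-4}$. As $\tau\sqrt{z^2-4}=\sqrt{\lambda^2-4}$, this proves \eqref{eq:drift}.

By \eqref{eq:linear} and \eqref{eq:variance}, every drift is at most $Y=C\theta(1+\|H\|)$, whether or not $\mathcal E$ occurs. Lemma \ref{lem:apriori} gives $\E Y^2\le C\log^6n$. The theorem follows from Corollary \ref{cor:pair} with $\kappa=2$ and the Cauchy--Schwarz inequality.
\end{proof}

\section{The drift for small degrees}\label{sec:small}

We now assume $d_1\le e^{\sqrt{\log n}}$. A switching need no longer be a small perturbation, but $G$ is locally close to a tree. Fix an integer $K\ge1$ and put
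\[
N=nd_1,\quad r=100KL,\quad\kappa=2+\frac{K-1}{\sqrt{d_1-1}},\quad\mu_0=d_1+d_2-2,\quad\sigma_0=\sqrt{(d_1-1)(d_2-1)} .
\]
Note that $d_1^{Cr}=n^{o(1)}$ for every fixed $C$. We work with $\tM=(W-\mu_0)/\sigma_0$. Its eigenvalues and eigenvectors are always understood to be those on $\R^n_0$, where
\begin{equation}\label{eq:MM}
\|M-\tM\|\le n^{-1+o(1)} .
\end{equation}

Let $\T$ be the infinite $(d_1,d_2)$-biregular tree. Define $W_\T$ and $M_\T=(W_\T-\mu_0)/\sigma_0$ in the same way, as operators on its side of degree $d_1$. By \cite{GM}, the spectral measure $\omega$ of $W_\T$ at any vertex of that side is
\[
d\omega(x)=\frac{d_1\sqrt{4\sigma_0^2-(x-\mu_0)^2}}{2\pi x(d_1d_2-x)}\,dx,\qquad|x-\mu_0|\le2\sigma_0 .
\]
There is no atom, because $d_1\ge d_2$. In particular $\|M_\T\|\le2$. For $y=\mu_0+\sigma_0z$ with $|z|>2$, the Stieltjes transform is given by
\begin{equation}\label{eq:tree}
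\frac{2y(d_1d_2-y)}{d_1}\int\frac{d\omega(x)}{y-x}=y-\frac{2y}{d_1}-d_1+d_2-\sigma_0\sqrt{z^2-4}.
\end{equation}
(This can also be checked from the Schur complement recursion on $\T$: the transform is $(y-d_1-d_1\Sigma)^{-1}$, where $(d_1-1)\Sigma^2-(y-\mu_0)\Sigma+d_2-1=0$.)

The \emph{cycle rank} of a connected graph is its number of edges minus its number of vertices plus one. Call a cycle \emph{short} if its length is at most $r$. In this section, $\mathcal E$ is the event that
\begin{enumerate}
\item[(a)] every connected subgraph of $G$ with at most $r$ edges has cycle rank at most $K$, and
\item[(b)] $G$ has at most $\sqrt n$ short cycles.
\end{enumerate}

\begin{lemma}\label{lem:cycles}
$\P(\mathcal E)\ge1-n^{-K+o(1)}$.
\end{lemma}
\begin{proof}
We begin with a standard switching estimate \cite{McKay}. Let $F$ be a set of at most $n/4$ possible edges, and let $uv\notin F$. A graph containing $F\cup\{uv\}$ has at least $N-2d_1d_2-|F|\ge N/2$ valid switchings $(u,u',v,v')$ with $u'v'\notin F$. Each gives a graph containing $F$, and each such graph arises at most $d_1d_2$ times. Hence $\P(F\cup\{uv\}\subset G)\le2p\,\P(F\subset G)$, and by induction $\P(F\subset G)\le(2p)^{|F|}$.

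If (a) fails, then $G$ has a connected subgraph with $j\le r$ vertices and exactly $j+K$ edges. Such a graph is a tree with $K+1$ extra edges, so there are at most $C^rr^{2K+2}=n^{o(1)}$ isomorphism types. Since $np\le mp=d_1$, the expected number of copies of each is at most $(2d_1)^r(2p)^K\le n^{-K+o(1)}$.

Each short cycle meets at most $n^{o(1)}$ others. So if (b) fails, there are at least $n^{1/3}$ disjoint short cycles, and thus at least $cn^K$ sets of $3K$ disjoint short cycles. The expected number of such sets is at most $(r(2d_1)^r)^{3K}=n^{o(1)}$. Markov's inequality completes the proof.
\end{proof}

Call an ordered pair of edges $e=uv$, $e'=u'v'$ \emph{free} if their distance exceeds $r$ and at least one of them is at distance more than $r$ from every short cycle. For a free pair, $(u,u',v,v')$ is a valid switching. On $\mathcal E$, each edge belongs to at most $n^{1/2+o(1)}$ pairs that are not free.

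\begin{lemma}\label{lem:stable}
If $G\in\mathcal E$ and $G'$ is obtained by switching a free pair, then $G'\in\mathcal E$.
\end{lemma}
\begin{proof}
Deleting a leaf preserves the cycle rank. So it suffices to show that a subgraph $F\subset G'$ with at most $r$ edges and minimum degree at least $2$ contains neither new edge. By symmetry, assume that $e'$ is far from all short cycles.

Suppose $uv'\in F$. Walk from $u$ to $v'$, and continue in $F$ without backtracking until the walk first repeats a vertex or reaches $\{u,v,u'\}$. The part starting at $v'$ has fewer than $r$ edges, and all of them belong to $G\setminus\{e,e'\}$. If it ends at $u$ or $v$, then $e'$ is within distance $r$ of $e$. If it ends at $u'$, then $e'$ lies on a short cycle of $G$. Otherwise it closes a short cycle of $G$ within distance $r$ of $e'$. Each case is a contradiction. If $u'v\in F$, argue in the same way, starting with the step from $v$ to $u'$.
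\end{proof}

Let $Z_t$ be the set of vertices within distance $t$ of a cycle of length at most $10L$. We next show that the eigenvector of an outlier has little mass near these cycles.

\begin{lemma}\label{lem:deloc}
On $\mathcal E$, if $\tM\psi=z\psi$ with $|\psi|=1$ and $|z|\ge\kappa+\epsilon$, then
\[
\sum_{u\in Z_{5L}\cap V_1}\psi_u^2+\frac1{d_1}\sum_{v\in Z_{5L}\cap V_2}\ip{x_v}\psi^2\le\frac\epsilon\theta .
\]
\end{lemma}
\begin{proof}
Let $F$ be the subgraph induced on $Z_{8L}$. We first show that each component $F_*$ of $F$ has cycle rank at most $K$. In this paragraph, distances are measured in $F_*$. Let $F_0\subset F_*$ be connected and of smaller cycle rank than $F_*$. Let $F_1$ be induced by the vertices within distance $30L$ of $F_0$. Then $F_1$ has larger cycle rank than $F_0$. This is clear if $F_1=F_*$. Otherwise some vertex has distance exactly $14L$ from $F_0$. The ball of radius $13L$ around it contains a cycle, which lies in $F_1$ and is disjoint from $F_0$. Now extend $F_0$ to a spanning subgraph of $F_1$ by a breadth-first forest. Some edge of $F_1$ remains unused. Adding to $F_0$ this edge and the forest paths from its endpoints raises the cycle rank by one, and uses at most $60L+1$ edges. If $F_*$ had cycle rank greater than $K$, we could do this $K$ times, starting from a cycle of length at most $10L$. This would contradict (a).

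Next we show that $F$ has no outlying eigenvalues. For a bipartite graph $J$ whose degrees on the two sides are at most $d_1$ and $d_2$, let $B_J$ be the matrix of codegrees on the first side, with zero diagonal. Put $M_J=(B_J-d_2+2)/\sigma_0$. This agrees with $M_\T$ for $J=\T$, and $M_G$ is the matrix $\tM$ on $\R^n$.

If $J$ is a tree, then $M_J$ is a principal submatrix of $M_\T$, so $\|M_J\|\le2$. If $J$ is finite, connected and has one cycle, its universal cover is a tree with deck group $\mathbb Z$. Lift an eigenvector of $M_J$ and restrict it to $k$ consecutive fundamental domains. Its squared norm grows linearly in $k$, while the error in the eigenvalue equation stays bounded. So the eigenvalue belongs to the spectrum of the cover, and again $\|M_J\|\le2$. Finally, deleting one edge changes $B_J$ by a matrix of norm at most $\sqrt{d_2-1}$. Deleting at most $K-1$ edges from each component of $F$, we conclude that $\|M_F\|\le\kappa$.

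Let $\psi^\circ$ be $\psi$ with all coordinates outside $Z_{6L}$ set to zero. Walks of length $2L$ from $Z_{6L}$ stay in $F$, so $T_L(\tM/\kappa)\psi^\circ=T_L(M_F/\kappa)\psi^\circ$. Therefore
\[
|T_L(z/\kappa)|\,|\psi^\circ|^2=|\ip\psi{T_L(\tM/\kappa)\psi^\circ}|\le|\psi^\circ| .
\]
By \eqref{eq:cheb}, $|\psi^\circ|$ decays faster than every power of $\log n$. This bounds the first sum in the lemma. For the second,
\[
\sum_{v\in Z_{5L}\cap V_2}\ip{x_v}\psi^2\le\ip{\psi^\circ}{W\psi^\circ}=\mu_0|\psi^\circ|^2+\sigma_0\ip{\psi^\circ}{M_F\psi^\circ}\le Cd_1|\psi^\circ|^2 .\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:small}
If $d_1\le e^{\sqrt{\log n}}$, then with probability at least $1-n^{-K+o(1)}$, both $\lambda_{\max}(\tM)$ and $\lambda_{\max}(-\tM)$ lie in $[2-\epsilon,\kappa+2\epsilon]$.
\end{theorem}
\begin{proof}
We start with the lower bounds. Let $\nu_\T$ be the image of $\omega$ under $x\mapsto(x-\mu_0)/\sigma_0$. Its density is at least $\sqrt{4-x^2}/(32\pi)$. For $f\in\mathcal P$, consider $f(\tM)$ as a matrix on $\R^n$. Its norm is at most $n^{o(1)}$. Its diagonal entry at any $u\notin Z_{5L}$ is $\int f\,d\nu_\T$, because the ball of radius $4L$ around $u$ is a tree. On $\mathcal E$ we have $|Z_{5L}|\le n^{1/2+o(1)}$. So the normalized trace of $f(\tM)$ on $\R_0^n$ is within $n^{-1/2+o(1)}$ of $\int f\,d\nu_\T$, and Lemma \ref{lem:attained} applies.

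For the upper bounds, give each valid switching the symmetric weight
\[
w=\frac1{4N}\,\one\{G\in\mathcal E,\ G'\in\mathcal E\},
\]
and put $\Delta=\tM'-\tM$. Fix $\tau\in\{\pm1\}$ and $G\in\mathcal E$. Let $\tM\psi=z\psi$, where $\psi\in\R^n_0$ is a unit vector and $\lambda=\tau z\ge\kappa+\epsilon$. Let $y=\mu_0+\sigma_0z$ be the corresponding eigenvalue of $W$. We verify \eqref{eq:drift} for $\tau\tM$.

For an edge $e=uv$, put $\psi_e=\psi_u$ and $\phi_e=\ip{x_v-\e_u}\psi$. For each of the $N^2$ ordered pairs $(e,e')$, put $\xi=\psi_e-\psi_{e'}$ and $\eta=\phi_{e'}-\phi_e$. If the pair is a valid switching, then by \eqref{eq:rank2},
\[
\Delta\psi=\frac{\eta\alpha+\xi\beta}{\sigma_0},\qquad\ip\psi{\Delta\psi}=\frac{2\xi\eta}{\sigma_0}.
\]
Since $\psi\perp\one$, we have $\sum_e\psi_e=\sum_e\phi_e=0$. Using also $\sum_v\ip{x_v}\psi^2=y$, we find
\begin{equation}\label{eq:edgesums}
\begin{gathered}
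\frac1{2N}\sum_{e,e'}\xi^2=\sum_e\psi_e^2=d_1,\qquad
\frac1{2N}\sum_{e,e'}\eta^2=\sum_e\phi_e^2=(d_2-2)y+d_1,\\
\frac1{2N}\sum_{e,e'}\xi\eta=-\sum_e\psi_e\phi_e=d_1-y .
\end{gathered}
\end{equation}

Define the mass of an edge by $\pi_e=\psi_e^2/d_1+\phi_e^2/(d_1d_2)$. Then $\sum_e\pi_e\le C\lambda$. Call $e$ \emph{bad} if both of its endpoints are in $Z_{5L}$. There are at most $n^{1/2+o(1)}$ bad edges, and their total mass is at most $C\epsilon/\theta$ by Lemma \ref{lem:deloc}. The ball of radius $4L$ around any other edge is a tree.

Fix an edge $u_0v_0$ of $\T$. For each ordered pair $(e,e')$, define
\[
\zeta=\frac{\eta\,\e_{u_0}+\xi\,(x_{v_0}-\e_{u_0})}{\sigma_0},\qquad Q=2\ip\zeta{(\lambda-\tau M_\T)^{-1}\zeta}\ge0 .
\]
We have $|\zeta|^2\le C(\pi_e+\pi_{e'})$ and $|\xi\eta|/\sigma_0\le C\sqrt{d_1}(\pi_e+\pi_{e'})$. For valid switchings, also $|\Delta\psi|^2\le2|\zeta|^2$. We claim that the contribution of $(e,e')$ to $4ND(\psi)$ is at most
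\begin{equation}\label{eq:cases}
\frac{2\tau\xi\eta}{\sigma_0}+Q+C(\pi_e+\pi_{e'})\cdot
\begin{cases}
\epsilon&\text{if the pair is free and neither edge is bad,}\\
\theta&\text{if the pair is free and some edge is bad,}\\
\theta+\sqrt{d_1}&\text{if the pair is not free.}
\end{cases}
\end{equation}
Free pairs have weight $1/(4N)$ by Lemma \ref{lem:stable}. So the second case follows from $h_\lambda\le\theta$ and $Q\ge0$. The third follows in the same way, the term $\sqrt{d_1}$ covering the pairs that contribute zero.

In the first case, the switching exchanges halves of two distant trees. In $G'$, the balls of radius $4L$ around $uv'$ and $u'v$ are therefore disjoint trees. The vector $\Delta\psi$ is a copy of $\zeta$ at $uv'$ plus a copy of $-\zeta$ at $u'v$. Since $f_\lambda$ has degree $2L$, every walk that contributes to $\ip{\Delta\psi}{f_\lambda(\tau\tM')\Delta\psi}$ stays within one of these balls. Lemma \ref{lem:majorant} gives
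\[
\ip{\Delta\psi}{h_\lambda(\tau\tM')\Delta\psi}\le\ip{\Delta\psi}{f_\lambda(\tau\tM')\Delta\psi}=2\ip\zeta{f_\lambda(\tau M_\T)\zeta}\le Q+2\epsilon|\zeta|^2,
\]
which proves \eqref{eq:cases}.

After summation and division by $4N$, the errors in the three cases are at most $C\epsilon\lambda$, $C\epsilon+n^{-1/2+o(1)}\lambda$ and $n^{-1/2+o(1)}\lambda$, respectively. By \eqref{eq:edgesums},
\begin{equation}\label{eq:DQ}
D(\psi)\le\frac{\tau(d_1-y)}{\sigma_0}+\frac1{4N}\sum_{e,e'}Q+C\epsilon\lambda .
\end{equation}

It remains to compute $Q$. On $\T$ we have $\sum_{v\in\N(u_0)}x_v=W_\T\e_{u_0}$ and $x_{v_0}=\sum_{u\in\N(v_0)}\e_u$. By edge transitivity, for any continuous function $F$ on the spectrum,
\[
\ip{\e_{u_0}}{F(W_\T)x_{v_0}}=\frac1{d_1}\int xF(x)\,d\omega,\qquad\ip{x_{v_0}}{F(W_\T)x_{v_0}}=\frac{d_2}{d_1}\int xF(x)\,d\omega .
\]
Since $(\lambda-\tau M_\T)^{-1}=\tau\sigma_0(y-W_\T)^{-1}$, it follows that
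\[
Q=\frac{2\tau}{\sigma_0}\int\Big(\eta^2+2\xi\eta\,\frac{x-d_1}{d_1}+\xi^2\,\frac{(d_2-2)x+d_1}{d_1}\Big)\frac{d\omega(x)}{y-x}.
\]
By \eqref{eq:edgesums}, the sum of the expression in parentheses over all pairs, divided by $2N$, is
\[
(d_2-2)(x+y)+2d_1-\frac{2(y-d_1)(x-d_1)}{d_1}=\frac{2y(d_1d_2-y)}{d_1}-(y-x)\Big(d_2-\frac{2y}{d_1}\Big).
\]
Now \eqref{eq:tree} gives
\[
\frac1{4N}\sum_{e,e'}Q=\frac\tau{\sigma_0}\Big(y-d_1-\sigma_0\sqrt{z^2-4}\Big).
\]
Together with \eqref{eq:DQ}, this proves \eqref{eq:drift}.

For an arbitrary unit eigenvector we have $y\le d_1d_2$, so $\sum_e\pi_e\le d_2+2$ and $D(\psi)\le C(\theta+\sqrt{d_1})d_2\le n$. Off $\mathcal E$ all weights vanish. Corollary \ref{cor:pair} with $Y=n\one_{\mathcal E}$, together with Lemma \ref{lem:cycles}, completes the proof.
\end{proof}

\section{Proofs of Theorems \ref{thm:main1} and \ref{thm:main2}}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
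By the definition of $M$,
\[
\frac{\lambda_2^2(A)-E_+}\sigma=\lambda_{\max}(M)-2,\qquad\frac{E_--\lambda_n^2(A)}\sigma=\lambda_{\max}(-M)-2 .
\]
If $d_1\ge e^{\sqrt{\log n}}$, apply Theorem \ref{thm:large}. Otherwise apply Theorem \ref{thm:small} and \eqref{eq:MM}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
We have $\sigma\le E_+/4$ and $E_+=(1+O(1/n))\,q(\sqrt{d_1-1}+\sqrt{d_2-1})^2$. So \eqref{eq:main1} follows from Theorem \ref{thm:main2} with $K=1$.

For the last assertion, fix $K>0$. If $n$ is bounded in terms of $K$, use $\lambda_2(A)\le\sqrt{d_1d_2}\le\sqrt{nd_1}$. If $n$ is large and $m\le n^2$, use Theorem \ref{thm:main2} with $\lceil2K\rceil+1$ in place of $K$. If $m>n^2$, then $\sigma\le d_1\sqrt{n/m}\le d_1m^{-1/4}$. Lemma \ref{lem:apriori} with $t=C\log m$ then shows that, with probability at least $1-m^{-K}$,
\[
\lambda_2^2(A)\le\mu+C\sigma\log m\le Cd_1 .\qedhere
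\]
\end{proof}

\end{document}
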